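\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\def\eps{\varepsilon}
\def\ZZ{\mathbb Z}
\def\Aa{\mathbb A}
\def\uu{\mathcal U}
\def\hh{\mathcal H}
\def\tm{\mathbf t}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Hausdorff measure of univoque sets]{Hausdorff measure of univoque sets: exact value, continuity and the critical base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uu_q$ be the set of real numbers with exactly one expansion in base $q$ over the alphabet $\set{0,1,\ldots,M}$, and let $D(q)$ be its Hausdorff dimension.
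We give a variational formula for the exact $D(q)$-dimensional Hausdorff measure of $\uu_q$ above the Komornik--Loreti constant $q'$; for almost all bases it reduces to a minimum of finitely many elementary expressions.
Unlike the dimension, the measure is not a continuous function of $q$: its discontinuities form an explicit sequence decreasing to $q'$.
Up to at most one removable singularity, it has locally bounded variation.
For $q=q'$ we determine the Hausdorff measure for every gauge function.
It is always either zero or non-$\sigma$-finite, so that the exact gauge sought by Allaart does not exist.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $M$ be a positive integer and $q>1$ a real \emph{base}.
A sequence $c=(c_i)\in\set{0,1,\ldots,M}^{\infty}$ is called an \emph{expansion} of the number
\begin{equation*}
\pi_q(c):=\sum_{i=1}^{\infty}\frac{c_i}{q^i}.
\end{equation*}
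The numbers with exactly one expansion form the \emph{univoque set} $\uu_q$.
We write $\uu_q'$ for the set of their expansions, $h(\uu_q')$ for its topological entropy (all logarithms are in base two), and
\begin{equation*}
D(q):=\dim_H\uu_q,\qquad \lambda(q):=2^{h(\uu_q')}.
\end{equation*}
The least base for which $1\in\uu_q$ is the \emph{Komornik--Loreti constant} $q'$; see \cite{KL}.

Our starting point is the following theorem of Komornik, Kong and Li \cite{KKL}, which builds on \cite{GS}, \cite{KLD} and \cite{KoLi}.
A gap in its proof was repaired by Allaart and Kong \cite{AK}.

\begin{theorem}\label{t11}
We have $D(q)=\log\lambda(q)/\log q$ for all $q>1$.
The function $\lambda$ is continuous, non-decreasing and locally constant almost everywhere, and $D$ is continuous and of bounded variation.
Moreover, $D(q)>0$ if and only if $q>q'$, and $D(q)<1$ unless $q=M+1$.
\end{theorem}

The \emph{entropy plateaus}, i.e., the maximal non-degenerate intervals of $(q',M+1)$ on which $\lambda$ is constant, were later described by Alcaraz Barrera, Baker and Kong \cite{ABK}.
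Allaart, Baker and Kong \cite{AlBK} found that for odd $M\ge3$ the base
\begin{equation*}
q_\star:=\frac{M+5+\sqrt{(M+5)^2-32}}{4}
\end{equation*}
plays an exceptional role in the bifurcations of the entropy. (For other $M$, all references to $q_\star$ below are to be ignored.)
For $M=1$, Lu, Steiner and Zou \cite{LSZ} expressed $D(q)$ as the root of an explicit equation, and extended this formula and the continuity to double bases.

These results concern the dimension.
Here we compute the \emph{measure function}
\begin{equation*}
m(q):=\hh^{D(q)}(\uu_q),\qquad q>q',
\end{equation*}
we find out how much of Theorem \ref{t11} survives for it, and we settle the critical case $q=q'$ for all gauge functions.

It is classical (see \cite{AS}, \cite{QRS}) that for an integer $N\ge2$ and a real $t\ge N$ the set $C=\pi_t(\set{0,\ldots,N-1}^\infty)$ satisfies
\begin{equation}\label{11}
\hh^s(C)=(\diam C)^s,\qquad s=\log N/\log t.
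\end{equation}
Thus $m(q)=(M/(q-1))^{D(q)}$ for $q\ge M+1$.

For smaller bases we use a second kind of expansion.
Let $\Aa$ be $\ZZ$ or $\ZZ+\frac12$, and let $\Lambda>1$.
Starting with $y\in(-\frac12,\frac12)$, we repeatedly multiply by $\Lambda$ and subtract the nearest element of $\Aa$.
If no tie ever occurs, then $y$ is called \emph{regular}, and the subtracted digits form a sequence $c(y)$ with $\pi_\Lambda(c(y))=y$.
For $Q\ge\Lambda$ we set
\begin{equation}\label{12}
\kappa_{\Aa}(\Lambda,Q):=\inf\frac{\abs{\pi_Q(c(z))-\pi_Q(c(y))}^{\log\Lambda/\log Q}}{z-y},
\end{equation}
where $y<z$ run over the regular points having the same first digit.

To each $\lambda>1$ we attach a digit set $\hat\Aa$, an integer $k\ge0$ and a function $\tau$.
If $\lambda>2$, then $\hat\Aa:=\ZZ+\frac M2$, $k:=0$ and $\tau:=1$.
If $\lambda\le2$, then $\hat\Aa:=\ZZ+\frac12$, $k$ is defined by $\sqrt2<\lambda^{2^k}\le2$, and
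\begin{equation*}
\tau(t):=\prod_{j=0}^{k-1}\bigl(t^{2^j}-1\bigr)\times
\begin{cases}1&\text{if $M$ is odd,}\\ 1-1/t&\text{if $M$ is even.}\end{cases}
\end{equation*}

\begin{theorem}\label{t12}
Let $q'<q\le M+1$ and $\lambda=\lambda(q)$. If $q\ne q_\star$, then
\begin{equation}\label{13}
m(q)=\frac{M}{\lambda-1}\cdot\frac{\tau(q)^{D(q)}}{\tau(\lambda)}\cdot\kappa_{\hat\Aa}\bigl(\lambda^{2^k},q^{2^k}\bigr),
\end{equation}
while $m(q_\star)=\infty$.
\end{theorem}

We will see that the last factor always lies in $(0,1]$.
On the plateaus, which cover almost all of $(q',M+1)$, the infimum disappears:

\begin{theorem}\label{t13}
For each entropy plateau $P$ there are finitely many constants $C_i>0$ and rational functions $R_i$, positive on $P$, such that
\begin{equation*}
m(q)=\min_i C_iR_i(q)^{D(q)}\quad\text{for all}\quad q\in P\setminus\set{q_\star}.
\end{equation*}
In particular, $m$ is real analytic near almost every $q>q'$.
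\end{theorem}

For $k=0,1,\ldots$ let $q_k$ be the largest base $q\le M+1$ with $h(\uu_q')=2^{-k}$, so that $q_k\searrow q'$.
We have $q_0=M+1$ if $M=1$, and $q_0=q_\star$ if $M\ge 3$ is odd.

\begin{theorem}\label{t14}\mbox{}
\begin{enumerate}[\upshape (i)]
\item The discontinuities of $m$ in $(q',\infty)$ are exactly the points $q_k<M+1$.
At $q_\star$ the function $m$ has a finite limit. At the other ones,
\begin{equation*}
m(q_k+)<m(q_k)=m(q_k-).
\end{equation*}
\item If $m(q_\star)$ is replaced by this limit, then $m$ has bounded variation on each compact subinterval of $(q',\infty)$.
\item $\log m(q)\sim\frac12(\log D(q))^2$ as $q\searrow q'$.
\end{enumerate}
\end{theorem}

There remains the set $\uu_{q'}$, which is uncountable and of dimension zero \cite{GS}, \cite{KLD}.
By a \emph{gauge} we mean a non-decreasing function $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(0+)=0$.
Allaart \cite{A} asked for a gauge satisfying $0<\hh^\varphi(\uu_{q'})<\infty$.
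There is none, and we can decide which alternative occurs without any regularity assumption on $\varphi$:

\begin{theorem}\label{t15}
Let $\varphi$ be a gauge.
\begin{enumerate}[\upshape (i)]
\item If there are positive integers $n_0,n_1,\ldots$ such that
\begin{equation}\label{14}
\inf_{k\ge1}\ n_0\cdots n_{k-1}\,\varphi\bigl(2^{-(n_0+2n_1+\cdots+2^kn_k)}\bigr)>0,
\end{equation}
then $\hh^\varphi$ is not $\sigma$-finite on $\uu_{q'}$. Otherwise $\hh^\varphi(\uu_{q'})=0$.
\item If $\gamma>0$ and $\varphi(r)=2^{-\gamma(\log\log(1/r))^2}$ for small $r$, then $\hh^\varphi(\uu_{q'})$ is infinite for $\gamma\le1/8$, and zero for $\gamma>1/8$.
\end{enumerate}
\end{theorem}

Several of our tools come from elsewhere.
Passing to a map of constant slope, and renormalizing symmetric Lorenz maps, go back to Parry \cite{P66}, \cite{P79}.
Nearest integer expansions were studied by Akiyama and Scheicher \cite{AkS}.
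The computation of Hausdorff measures through intervals of maximal density is due, for self-similar Cantor sets, to Marion \cite{Mar} and to Ayer and Strichartz \cite{AS}.

Section \ref{s2} is devoted to nearest digit expansions.
We prove Theorem \ref{t12} in Section \ref{s3}, Theorems \ref{t13} and \ref{t14} in Section \ref{s4}, and Theorem \ref{t15} in Section \ref{s5}.

\section{Nearest digit expansions}\label{s2}

In this section $\Aa=\ZZ+\frac M2$ and $\lambda>1$ is arbitrary; only the parity of $M$ matters.
Put $I=[-\frac12,\frac12]$. By an \emph{interval} we mean a non-empty open subinterval of $I$.

We call $y\in I$ a \emph{cut point} if $\lambda y\in\Aa+\frac12$.
At all other points we set $S(y):=\lambda y-d$, where $d\in\Aa$ is nearest to $\lambda y$.
The set of regular points of $J\subseteq I$ is denoted by $J^*$; note that $J\setminus J^*$ is countable.
The maximal intervals on which $S^n$ is defined are the \emph{$n$-cylinders}.
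They correspond to the prefixes of length $n$ of the sequences $c(y)$, and $S^n$ is affine of slope $\lambda^n$ on each of them.

Let $N_n(J)$ be the number of $n$-cylinders meeting $J$.
The following estimate is of the familiar Lasota--Yorke type.

\begin{lemma}\label{l21}
There is a constant $C$ such that $N_n(J)\le C(\lambda^n\abs J+\lambda^{n/2})$ for all intervals $J$ and all $n$.
\end{lemma}

\begin{proof}
Choose $l$ with $\lambda^l\ge4$, and let $\delta$ be the least length of an $l$-cylinder.
An interval of length $L$ meets at most $2+L/\delta$ of the $l$-cylinders.
The $n$-cylinders cut $J$ into $N_n(J)$ pieces, whose images under $S^n$ have total length $\lambda^n\abs J$.
Hence $N_{n+l}(J)\le2N_n(J)+\lambda^n\abs J/\delta$, and the lemma follows by iteration.
\end{proof}

An interval $J'$ is a \emph{copy} of $J$ if, for some $n\ge0$, it lies in an $n$-cylinder and $S^n(J')=J$.
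We write $J_1\to J_2$ if $J_1$ contains a copy of $J_2$. This relation is transitive.

For $e\in\set{\pm\frac12}^\infty$ we put $e_0:=-\frac12$ and
\begin{equation*}
\psi(e):=e_1(-e_1)e_2(-e_2)\cdots,\qquad \vartheta(e):=(e_i-e_{i-1})_{i\ge1}.
\end{equation*}
Both maps are strictly increasing for the lexicographic order, and
\begin{equation*}
\pi_t(\psi(e))=(t-1)\pi_{t^2}(e),\qquad \pi_t(\vartheta(e))=\frac1{2t}+\Bigl(1-\frac1t\Bigr)\pi_t(e).
\end{equation*}
Take $\hat\Aa$, $k$, $\tau$ as in the introduction.
Let $\Theta$ be the identity if $\lambda>2$; if $\lambda\le2$, let $\Theta=\psi^k$ for odd $M$ and $\Theta=\vartheta\circ\psi^k$ for even $M$. Then
\begin{equation}\label{21}
\pi_t(\Theta(e))=\chi_t\bigl(\pi_{t^{2^k}}(e)\bigr)
\end{equation}
with an affine map $\chi_t$ of slope $\tau(t)$.

The digit set $\hat\Aa$ and the base $\Lambda:=\lambda^{2^k}$ form the \emph{reduced system}. Its expansions are denoted by $\hat c(z)$.
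An interval is \emph{admissible} if it lies in a $1$-cylinder of the reduced system.
Finally, let $p$ be the least positive integer such that $S^{p-1}(\frac12)$ is a cut point, with $p=\infty$ if there is none.

\begin{lemma}\label{l22}\mbox{}
\begin{enumerate}[\upshape (i)]
\item A point $z\in(-\frac12,\frac12)$ is regular for the reduced system if and only if $\chi_\lambda(z)\in I^*$, and then $c(\chi_\lambda(z))=\Theta(\hat c(z))$.
\item If $G$ is admissible, then every interval contains a copy of one of the four intervals $\pm\chi_\lambda(\pm G)$.
\item Let $p<\infty$. Then the orbit of $\frac12$ ends at a cut point in the reduced system, too.
Moreover, $\lambda^p>2$, unless $M$ is odd and $\lambda=2$, in which case $p=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda>2$. Then (i) and (iii) are trivial.
If an interval $J$ contains two cut points, then $J\to(-\frac12,\frac12)\supseteq G$.
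Otherwise $J\to J'$ with $\abs{J'}\ge\lambda\abs J/2$. Since this cannot go on indefinitely, (ii) follows.

For $\lambda\le2$ we define $T_\lambda(y):=\lambda y-\frac12\sgn y$ on $I\setminus\set0$.
For odd $M$ this is the map $S$, except that $\pm\frac12$ are cut points when $\lambda=2$.
We prove (i) and (ii) in three steps.

\emph{Let $M$ be odd and $\sqrt2<\lambda\le2$.} Again (i) is trivial.
The image of each of the two $1$-cylinders $\pm(0,\frac12)$ contains the other one, so it suffices to show that $J$ contains a copy of one of them.
Assume that it does not. If $0\notin J$, then we replace $J$ by $S(J)$.
If $0\in J$, let $J_1$ be the longer component of $J\setminus\set0$.
Then $S(J_1)$ has an endpoint $\pm\frac12$, so that $0\notin S(J_1)$ by our assumption, and we replace $J$ by $S^2(J_1)$.
Each replacement multiplies the length by at least $\lambda^2/2>1$, a contradiction.

\emph{Let $M$ be odd and $\lambda\le\sqrt2$.}
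Since $\lambda(\lambda-1)<1$, for $z\in I\setminus\set0$ the number $T_\lambda((\lambda-1)z)$ has the sign of $-z$, and
\begin{equation}\label{22}
T_\lambda^2((\lambda-1)z)=(\lambda-1)T_{\lambda^2}(z).
\end{equation}
Some iterate of $J$ contains the only cut point $0$, whence $J\to(\lambda-1)J'$ for some interval $J'$.
Now (i) and (ii) follow from \eqref{22} by induction on $k$.

\emph{Let $M$ be even and $\lambda\le2$.}
The maps $\eta_\pm(z):=(\pm\frac12+(\lambda-1)z)/\lambda$ send $I$ into $I$, and the cut points are $\eta_\pm(0)$.
For $z\in I\setminus\set0$ the point $\eta_\pm(z)$ is not a cut point, its digit is $\pm\frac12+\frac12\sgn z$, and
\begin{equation}\label{23}
S(\eta_\pm(z))=\eta_{-\sgn z}(T_\lambda(z)).
\end{equation}
As before, $J\to\eta_+(J')$ or $J\to\eta_-(J')$ for some $J'$.
Since $\eta_-(z)=-\eta_+(-z)$, (i) and (ii) follow from the odd case.

It remains to prove (iii) for $\lambda\le2$, the exceptional case being clear.
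Let $p'(\lambda)\in[2,\infty]$ be the least $n$ with $T_\lambda^{n-1}(\frac12)=0$.
Then $p=p'(\lambda)$; for even $M$ we use \eqref{23} and $\eta_+(\frac12)=\frac12$.
Since $T_\lambda(\frac12)=(\lambda-1)/2$, \eqref{22} gives $p'(\lambda)=2p'(\lambda^2)$ for $\lambda\le\sqrt2$.
Hence $p=2^kp'(\Lambda)$, and $\lambda^p\ge\Lambda^2>2$.
\end{proof}

\begin{lemma}\label{l23}
If $G$ is admissible, then every interval is, up to a Lebesgue null set, a countable disjoint union of copies of the intervals $\pm\chi_\lambda(\pm G)$.
\end{lemma}

\begin{proof}
Put $\delta:=1/(4C)$ with $C$ from Lemma \ref{l21}.
Applying Lemma \ref{l22} (ii) to the intervals of a fine finite grid, we find $\eps>0$ such that every interval of length $\ge\delta$ contains one of the required copies, of length $\ge\eps$.

Given $J$, choose $n$ with $N_n(J)\le2C\lambda^n\abs J$, and cut $J$ along the $n$-cylinders.
The pieces shorter than $\delta\lambda^{-n}$ have total length at most $\abs J/2$.
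Each of the others contains a copy occupying a proportion $\ge\eps$ of it.
So finitely many disjoint copies fill a proportion $\ge\eps/2$ of $J$.
We repeat the construction in the remaining intervals.
\end{proof}

Let $\sigma$ denote the shift. For $a\in\Aa^\infty$ we set
\begin{equation*}
V(a):=\set{c\in\Aa^\infty\ :\ -a\le\sigma^nc\le a\text{ for all }n\ge0}.
\end{equation*}
Let $X_\lambda$ be the subshift of bounded sequences $c\in\Aa^\infty$ with $\pi_\lambda(\sigma^nc)\in I$ for all $n\ge0$.
Its digits satisfy $\abs{c_i}\le(\lambda+1)/2$, and $\pi_\lambda$ is non-decreasing on $X_\lambda$ because $\abs I=1$.
Let $Z:=\set{c\in X_\lambda:\pi_\lambda(c)=\frac12}$, and let $a^-(\lambda)$ and $a^+(\lambda)$ be its least and greatest elements.

If $p=\infty$, then $Z$ is a singleton. Otherwise there are two choices for the $p$th digit, leaving the remainders $\frac12$ and $-\frac12$, so that
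\begin{equation}\label{24}
Z=wZ\cup w^+(-Z),
\end{equation}
where $w$ is a word of length $p$, and $w^+$ is obtained by adding one to its last digit.
In both cases $Z$ has at most $2^{n/p}$ prefixes of length $n$.
Every element of $X_\lambda$ either belongs to $c(I^*)$ or has a tail in $\pm Z$.

\begin{lemma}\label{l24}
We have $c(I^*)\subseteq V(a^-(\lambda))$, $X_\lambda=V(a^+(\lambda))$ and $h(X_\lambda)=\log\lambda$.
The sets $X_\lambda$ increase with $\lambda$.
\end{lemma}

\begin{proof}
The inclusions $c(I^*)\subseteq V(a^-)$ and $X_\lambda\subseteq V(a^+)$ follow from the monotonicity of $\pi_\lambda$.
Let $x=\pi_\lambda(c)$ be the maximum of $\pi_\lambda$ on $V(a^+)$.
Either $c=a^+$, or they first differ at some position $n$, and then $x-\frac12\le\lambda^{-n}(-1+x+\frac12)$.
In both cases $x\le\frac12$, so that $V(a^+)\subseteq X_\lambda$.

Let us split a word of length $n$ of $X_\lambda$ where the remainder first equals $\pm\frac12$, if this happens.
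It then consists of a prefix of some $c(y)$, at most one further digit, and a prefix of an element of $\pm Z$.
Since $2^{1/p}\le\lambda$, Lemma \ref{l21} shows that there are $O(n\lambda^n)$ words.
There are at least $N_n(I)\ge\lambda^n$ of them, whence $h(X_\lambda)=\log\lambda$.
The last assertion follows because the sets $V(a)$ are totally ordered by inclusion.
\end{proof}

\section{Proof of Theorem \ref{t12}}\label{s3}

For $q=M+1$ both sides of \eqref{13} equal one, so we assume that $q<M+1$.
We allow $q=q'$ in the first lemma.

Let $\alpha(q)$ be the quasi-greedy expansion of $1$, i.e., its largest expansion not ending with $0^\infty$.
We need the following standard facts; see \cite{P60}, \cite{KKL}.
The map $q\mapsto\alpha(q)$ is strictly increasing.
A sequence all of whose tails are $\le\alpha(q)$ has value $\le1$, and the greedy expansion of a number $<1$ is $<\alpha(q)$.
A sequence $c$ is in $\uu_q'$ if and only if $\sigma^nc<\alpha(q)$ whenever $c_1\cdots c_n\ne M^n$, and the reflected sequence $(M-c_i)$ has the same property.

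We center the digits by putting $a(q):=(\alpha_i(q)-\frac M2)$, and we set
\begin{equation*}
V_q:=V(a(q)),\qquad K_q:=\pi_q(V_q),\qquad g:=\frac M{q-1}-1>0.
\end{equation*}
On $V_q$ we have $\abs{\pi_q}\le\pi_q(a(q))=(1-g)/2$.
Hence, if $c<d$ in $V_q$ first differ at position $n+1$, then
\begin{equation}\label{31}
gq^{-n-1}\le\pi_q(d)-\pi_q(c)\le q^{-n}.
\end{equation}
Since $V_q$ has more than one element, it also follows that $g<1$.

\begin{lemma}\label{l31}
Let $q'\le q<M+1$.
\begin{enumerate}[\upshape (i)]
\item Up to a countable set, $\uu_q\cap(g,1)$ is a translate of $K_q$.
Apart from two points, $\uu_q$ is covered by translates of the sets $q^{-n}K_q$, at most $2M$ of them for each $n\ge1$.
\item If $q>q'$, then $m(q)=\frac M{\lambda(q)-1}\hh^{D(q)}(K_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_0=[0,1)$, $I_M=(g,g+1]$ and $I_d=(g,1)$ for $0<d<M$.
The digit $d$ is the only possible first digit of $x$ if and only if $qx-d\in I_d$. Therefore
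\begin{equation}\label{32}
\uu_q=\bigcup_{d=0}^M\frac{d+(\uu_q\cap I_d)}q\qquad\text{(disjoint union)}.
\end{equation}

(i) If $x\in\uu_q\cap(g,1)$, then all remainders of $x$ stay in $(g,1)$, by \eqref{32}, the inequality $q-M<1$ and symmetry.
So the centered expansion of $x$ lies in $V_q$.
Conversely, each element of $V_q$ not ending with $\pm a(q)$ is a centered unique expansion.
Finally, every element of $\uu_q'\setminus\set{0^\infty,M^\infty}$ starts with a word $d$ ($0<d<M$), $0^jd$ ($d>0$) or $M^jd$ ($d<M$), where $j\ge1$, and the rest of it belongs to $V_q$ after centering.

(ii) Write $s=D(q)$ and $H=\hh^s(K_q)$. By (i), $m(q)$ is finite if and only if $H$ is.
Since $I_0\cup I_M\supseteq\uu_q$ and $I_0\cap I_M=(g,1)$, \eqref{32} yields $q^sm(q)=m(q)+MH$. Here $q^s=\lambda(q)$.
\end{proof}

From now on $q'<q<M+1$. We use the notation of Section \ref{s2} with $\lambda=\lambda(q)$, and we put $s:=D(q)$ and $Q:=q^{2^k}$.
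Thus $q^s=\lambda$ and $Q^s=\Lambda$.
We recall from \cite[Section 2]{AK} that $h(V_q)=h(\uu_q')=\log\lambda$.

\begin{lemma}\label{l32}
We have $a^-(\lambda)\le a(q)\le a^+(\lambda)$, and hence $c(I^*)\subseteq V_q\subseteq X_\lambda$.
\end{lemma}

\begin{proof}
As $\mu\to\lambda$, every limit point of $a^+(\mu)$ belongs to $Z$.
If $a^+(\lambda)<a(q)$, it follows that $a^+(\mu)<a(q)$ for some $\mu>\lambda$, whence $X_\mu\subseteq V_q$.
If $a(q)<a^-(\lambda)$, then similarly $V_q\subseteq X_\mu$ for some $\mu<\lambda$.
Both inclusions are impossible because $h(X_\mu)=\log\mu$.
\end{proof}

By this lemma and \eqref{31}, $\Gamma(y):=\pi_q(c(y))$ defines a strictly increasing continuous map $\Gamma:I^*\to K_q$.

\begin{lemma}\label{l33}
If $q\ne q_\star$, then $\hh^s(K_q\setminus\Gamma(I^*))=0$. If $q=q_\star$, then $\hh^s(K_q)=\infty$.
\end{lemma}

\begin{proof}
The set $K_q\setminus\Gamma(I^*)$ is covered by countably many sets similar to $\pi_q(Z\cap V_q)$.
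It is therefore $\hh^s$-null if $Z\cap V_q$ has $o(\lambda^n)$ prefixes of length $n$.
By Lemma \ref{l22} (iii) this holds unless $M$ is odd and $\lambda=2$.

In the remaining case $M\ge3$, because $\lambda<q<M+1$.
Now \eqref{24} holds with the one-digit words $w=\frac12$ and $w^+=\frac32$, and $a^+(2)=\frac32(-\frac12)^\infty$.
A direct computation shows that this sequence is $a(q_\star)$.

If $q\ne q_\star$, then $a(q)<a^+(2)$, so that for some prefix $u$ of $a^+(2)$, of length $l$ say, the words $\pm u$ do not occur in $V_q$.
Each of the sets $\pm Z$ has $2^l$ prefixes of length $l$, one of which is $\pm u$.
Hence $Z\cap V_q$ has at most $(2^l-1)^n$ prefixes of length $ln$, and this is sufficient.

If $q=q_\star$, then $V_q=X_2$. Giving mass $2^{-n}$ to each prefix of length $n$ of $Z$, we deduce from \eqref{31} that $\hh^s(\pi_q(Z))>0$.
The sets $u\frac32(-Z)$, where $u\in\set{\pm\frac12}^n$ and $n\ge0$, are disjoint subsets of $X_2$. Therefore
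\begin{equation*}
\hh^s(K_q)\ge\sum_{n\ge0}2^n\,2^{-n-1}\hh^s(\pi_q(Z))=\infty.\qedhere
\end{equation*}
\end{proof}

In the reduced system we put $\hat\Gamma(z):=\pi_Q(\hat c(z))$.
By Lemma \ref{l22} (i) and \eqref{21} we have $\Gamma\circ\chi_\lambda=\chi_q\circ\hat\Gamma$, so that $\hat\Gamma$ is increasing as well.
For intervals we define
\begin{equation*}
r(J):=\frac{(\diam\Gamma(J^*))^s}{\abs J},\qquad \hat r(G):=\frac{(\diam\hat\Gamma(G^*))^s}{\abs G},
\end{equation*}
where $G^*$ refers to the reduced system.
In each system these ratios are unchanged by reflection and by passing to a copy. Furthermore,
\begin{equation}\label{33}
r(\chi_\lambda(G))=\frac{\tau(q)^s}{\tau(\lambda)}\hat r(G)\quad\text{and}\quad
\kappa(q):=\kappa_{\hat\Aa}(\Lambda,Q)=\inf_{G\text{ admissible}}\hat r(G).
\end{equation}

\begin{proposition}\label{p34}
For every interval $J$ we have $\hh^s(\Gamma(J^*))=\rho\abs J$, where $\rho:=\tau(q)^s\kappa(q)/\tau(\lambda)$.
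\end{proposition}

\begin{proof}
The set $\Gamma(J^*)$ is covered by $N_n(J)$ sets of diameter $\le q^{-n}$. Hence $\hh^s(\Gamma(J^*))\le C\abs J$ by Lemma \ref{l21}.
In particular, $\Gamma$ maps Lebesgue null sets to $\hh^s$-null sets.

Fix an admissible $G$ and an integer $n$.
Applying Lemma \ref{l23} in each $n$-cylinder, we fill $J$ up to a null set by disjoint copies $J_i$ of the intervals $\pm\chi_\lambda(\pm G)$, with $\diam\Gamma(J_i^*)\le q^{-n}$. Then
\begin{equation*}
\sum_i(\diam\Gamma(J_i^*))^s=r(\chi_\lambda(G))\abs J.
\end{equation*}
Letting $n\to\infty$ and then using \eqref{33}, we get $\hh^s(\Gamma(J^*))\le\rho\abs J$.

On the other hand, \eqref{12} gives $\abs{\Gamma(z)-\Gamma(y)}^s\ge\rho\abs{z-y}$ for the regular points of each interval $\pm\chi_\lambda(\pm G)$, and hence for $y,z\in J_i^*$.
Pulling back an arbitrary cover of $\Gamma(J_i^*)$, we see that $\hh^s(\Gamma(J_i^*))\ge\rho\abs{J_i}$.
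The sets $\Gamma(J_i^*)$ have disjoint convex hulls, so the reverse inequality follows by summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
Combine Lemmas \ref{l31} (ii) and \ref{l33} with Proposition \ref{p34} for $J=(-\frac12,\frac12)$.
\end{proof}

\section{Proof of Theorems \ref{t13} and \ref{t14}}\label{s4}

We split $(q',M+1]$ into \emph{windows}: the maximal ranges of $q$ in which $\hat\Aa$ and $\Theta$ do not change.
They are open on the left and closed on the right, and the dividing points are the $q_k$ different from $q_\star$ and $M+1$.

By a \emph{pair} we mean two regular points $y<z$ of the reduced system with the same first digit.
We write $u=\hat\Gamma(z)-\hat\Gamma(y)$ and $v=z-y$, so that $\kappa(q)=\inf u^s/v$.

\begin{lemma}\label{l41}
We have $\bigl(g/(qQ\tau(q))\bigr)^s\le\kappa(q)\le1$.
For each window there is a $\delta>0$ such that, for all $q$ in this window, the infimum may be restricted to the pairs with $u\ge\delta$ and $v\ge\delta$.
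\end{lemma}

\begin{proof}
In the reduced system the image of some $1$-cylinder has length $\min\set{1,\Lambda/2}>1/\Lambda$.
It contains two regular points $x$ and $x+1/\Lambda$, and their expansions differ only in the first digit.
Their preimages form a pair with $u=Q^{-2}$, $v=\Lambda^{-2}$ and $u^s/v=1$.
So $\kappa(q)\le1$, and we may discard all other pairs with $u^s/v\ge1$. This settles in particular the case $q=M+1$.

Deleting a common first digit does not change $u^s/v$, so we only need pairs whose second digits differ.
Then the elements $\Theta(\sigma\hat c(y))$ and $\Theta(\sigma\hat c(z))$ of $V_q$ have different first digits, and \eqref{21}, \eqref{31} yield $u\ge g/(qQ\tau(q))$.
This proves the lower bound.
If $q$ stays in a window and away from $M+1$, then $u\ge\delta$ for some fixed $\delta\in(0,1)$, and $v<\delta$ implies $u^s/v>1$.

Now let $q$ be close to $M+1$. Then $Q=q$, and $\Lambda=\lambda$ is also close to $M+1$.
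The sequence $b:=\sigma\hat c(z)-\sigma\hat c(y)$ satisfies $b_1\ge1$, $\abs{b_i}\le M$, $\pi_q(b)=qu$ and $\pi_\lambda(b)=\lambda v$.
The only integer sequence with $b_1\ge1$, $\abs{b_i}\le M$ and $\pi_{M+1}(b)=0$ is $1(-M)^\infty$, and for this sequence
\begin{equation*}
\frac{d}{dt}\pi_t(b)\Big|_{t=M+1}=\frac1{M(M+1)}>0.
\end{equation*}
By compactness, if $M+1-q$ and $\min\set{u,v}$ are small enough, then $t\mapsto\pi_t(b)$ is increasing on $[\lambda,q]$.
Since $0<\pi_q(b)\le1$, we get $\pi_\lambda(b)\le\pi_q(b)\le\pi_q(b)^s$, that is, $u^s/v\ge1$.
\end{proof}

\begin{lemma}\label{l42}
The function $\kappa$ is continuous and of bounded variation on each window.
Moreover, $\kappa(q)=\hat r(G)$ for some admissible $G$ with $\abs G\ge\delta$.
\end{lemma}

\begin{proof}
Let $q^{(j)}\to q$ in a window, and let $\Omega$ be the co-countable set of points that are regular for all the corresponding reduced systems.
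Each digit of a regular point is locally constant as a function of the base. Hence $\hat\Gamma_j\to\hat\Gamma$ pointwise on $\Omega$.
Since pairs from $\Omega$ suffice to compute $\kappa(q)$, we obtain $\limsup\kappa(q^{(j)})\le\kappa(q)$.

Next choose pairs $y_j<z_j$ for $q^{(j)}$ with $z_j-y_j\ge\delta$, whose ratios are within $1/j$ of $\kappa(q^{(j)})$.
Along a subsequence realizing $\ell:=\liminf\kappa(q^{(j)})$, the intervals $(y_j,z_j)$ converge to an interval $G$ with $\abs G\ge\delta$.
Any two points $y<z$ of $\Omega\cap G$ eventually lie in $(y_j,z_j)$.
Therefore they have the same first digit, and the monotonicity of $\hat\Gamma_j$ gives in the limit $(\hat\Gamma(z)-\hat\Gamma(y))^s\le\ell\abs G$.
So $G$ is admissible and $\kappa(q)\le\hat r(G)\le\ell$.
This proves the continuity, and the choice $q^{(j)}=q$ proves the last assertion.

Finally, let $\tilde q<q<M+1$ be in the same window, and let $c<d$ be the expansions of a pair for $\tilde q$ with $u,v\ge\delta$.
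If $q-\tilde q$ is below a bound depending only on the window, then $\pi_{t}(d-c)\ge\delta/2$ for all $t$ in $[\tilde\Lambda,\Lambda]\cup[\tilde Q,Q]$.
By Lemma \ref{l24}, applied to the reduced system, $c,d\in X_\Lambda$.
So the regular points $y$ of the interval $(\pi_\Lambda(c),\pi_\Lambda(d))$ satisfy $c<\hat c(y)<d$, and this interval is admissible.
Since $\Theta(c),\Theta(d)\in V_{\tilde q}\subseteq V_q$, we infer from \eqref{31} that $\pi_Q(c)<\hat\Gamma(y)<\pi_Q(d)$. Therefore
\begin{equation*}
\kappa(q)\le\frac{\pi_Q(d-c)^{\log\Lambda/\log Q}}{\pi_\Lambda(d-c)}.
\end{equation*}
As a function of two variables, the right side has a uniformly bounded gradient on $[\tilde\Lambda,\Lambda]\times[\tilde Q,Q]$.
Taking the infimum over the pairs, we get
\begin{equation*}
\kappa(q)\le\kappa(\tilde q)+C\bigl(q-\tilde q+\lambda(q)-\lambda(\tilde q)\bigr)
\end{equation*}
with $C$ depending only on the window.
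Thus the bounded function $\kappa(q)-C(q+\lambda(q))$ is non-increasing, and $\kappa$ has bounded variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t13}]
The plateau $P$ is compact, and the reduced system is the same for all $q\in P$; we work in this system.
By Lemma \ref{l32} we have $a^-(\lambda)\ne a^+(\lambda)$, so $p<\infty$, and by Lemma \ref{l22} (iii) the orbit of $\frac12$ ends at a cut point.
This has two consequences.
First, the $n$th images of the $n$-cylinders have their endpoints in the finite orbits of $\pm\frac12$, so that all $n$-cylinders have length $\ge\eps\Lambda^{-n}$ with a fixed $\eps>0$.
Second, the one-sided limits of $\hat c$ at the endpoints of cylinders are eventually periodic.

Let $G=(y,z)$ be a minimizing interval from Lemma \ref{l42}.
By Lemma \ref{l41}, $\diam\hat\Gamma(G^*)$ has a positive lower bound independent of $q\in P$.
Suppose that $z$ lies inside an $n$-cylinder, $n\ge1$, with right endpoint $z'$. Then $G':=(y,z')$ is admissible.
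Let $j\ge n$ be maximal such that $[z,z')$ lies in a $j$-cylinder.
Then $[z,z')$ contains a $(j+1)$-cylinder, while passing from $G$ to $G'$ increases the diameter of the image by $O(Q^{-j})$. Hence
\begin{equation*}
1\le\frac{\hat r(G')}{\hat r(G)}\le\frac{1+CQ^{-j}}{1+\eps\Lambda^{-j-1}}
\end{equation*}
with $C$ depending only on $P$.
Since $\min_PQ>\Lambda$, this is impossible if $n$ is large enough, depending only on $P$.

For such an $n$ the point $z$, and by symmetry also $y$, is an endpoint of an $n$-cylinder.
So $\kappa(q)$ is the minimum of $\hat r$ over a fixed finite family of intervals.
For each of them $\diam\hat\Gamma(G^*)=\pi_Q(d)-\pi_Q(c)$ with fixed eventually periodic sequences $c,d$, and this is a rational function of $q$.
We conclude by \eqref{13}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t14}]
On each window the first two factors in \eqref{13} are smooth functions of $(q,\lambda(q))$, and $m$ is smooth on $[M+1,\infty)$ by \eqref{11}.
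Hence Lemma \ref{l42} implies (ii), and all of (i) except the inequality $m(q_k+)<m(q_k)$.

Let $q=q_k$ be a dividing point.
In this paragraph and the next one, $\Theta$, $\chi$ and the reduced system are those of the window to the \emph{right} of $q_k$, evaluated at $q_k$.
This system has the digit set $\ZZ+\frac12$ and the base $\sqrt2$ if $k\ge1$, and the digit set $\ZZ$ and the base $2$ if $k=0$.
Lemma \ref{l22} (i), the first formula in \eqref{33} and the first paragraph of the proof of Lemma \ref{l42} apply without change. They show that
\begin{equation}\label{41}
m(q_k+)\le\frac M{\lambda-1}r(\chi_\lambda(G))
\end{equation}
if $G$ is a $1$-cylinder of this system, or the image of a $1$-cylinder.

If $k\ge1$, we put $x=(\sqrt2-1)/2$, $G_1=(-x,x)$ and $G_2=(x,\frac12)$. Then $G_2$ is a copy of $G_1$, and $x$ has period two.
If $k=0$, we put $x=0$, $G_1=(0,\frac12)$ and $G_2=-G_1$.
In both cases $x$ is regular, $\hat r(G_1)=\hat r(G_2)$, and $G:=G_1\cup\set x\cup G_2$ is the image of a $1$-cylinder.
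Since $\hat\Gamma$ is continuous at $x$, the diameters of $\hat\Gamma(G_1^*)$ and $\hat\Gamma(G_2^*)$ add up to that of $\hat\Gamma(G^*)$.
As $s<1$, it follows that $\hat r(G)<\hat r(G_1)$.
On the other hand, by \eqref{22} and \eqref{23} the set $\Gamma(\chi_\lambda(G_1)^*)$ is, up to a countable set, similar to $\pi_t(\set{0,1}^\infty)$ with $t=q^{2^k}$.
By \eqref{11} and Proposition \ref{p34} we have therefore
\begin{equation*}
m(q_k)=\frac M{\lambda-1}r(\chi_\lambda(G_1)),
\end{equation*}
and this exceeds the right side of \eqref{41}.

(iii) We have $\tau(q)\le Q$, and $Q^s=\Lambda\le2$ near $q'$.
By Lemma \ref{l41}, $\tau(q)^s\kappa(q)$ stays between two positive constants as $q\searrow q'$.
So does $2^{k-j}(\lambda^{2^j}-1)$ for $0\le j\le k$.
Hence \eqref{13} gives $\log m(q)=k^2/2+O(k)$, and $k=-\log D(q)+O(1)$.
\end{proof}

\begin{remark}
For $M=1$ we have $\alpha(q_1)=1(10)^\infty$, i.e., $q_1=2\cos(\pi/7)$. The above proof gives
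\begin{equation*}
m(q_1)=(3+2\sqrt2)(q_1+1)^{-D(q_1)}\approx3.18,
\end{equation*}
whereas $m(q)<1+\sqrt2$ for all $q\in(q_1,2]$ by Lemma \ref{l41}.
\end{remark}

\section{Proof of Theorem \ref{t15}}\label{s5}

In this section $q=q'$, and we abbreviate the digits $\pm\frac12$ to $\pm$.
Let $\tm={+}{+}{-}{+}\cdots$ be the shifted Thue--Morse sequence, defined by $\tm={+}\psi(\tm)$ (concatenation).
By \cite{KL} we have $a(q')=\tm$ for odd $M$, and $a(q')=\vartheta(\tm)$ for even $M$.
Let $Y$ be the set of sequences of $V(\tm)\subseteq\set{+,-}^\infty$ beginning with $+$.
The next lemma is a recursive form of the block structure found in \cite{GS} and used in \cite{A}.

\begin{lemma}\label{l51}\mbox{}
\begin{enumerate}[\upshape (i)]
\item $Y$ consists of the sequences ${+}c$, where $c\in(-Y)\cup\psi(Y)$.
\item The sequences of $V_{q'}$ with a positive first digit form the set $Y$ if $M$ is odd, and the set $\vartheta(Y)$ if $M$ is even.
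\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ begin with $+$, and recall that $e_0=-$. Then $e\in Y$ if and only if for all $n\ge0$,
\begin{equation}\label{51}
\sigma^ne\le\tm\ \text{ if }e_n=-,\qquad \sigma^ne\ge-\tm\ \text{ if }e_n=+.
\end{equation}
Indeed, the missing inequalities follow by induction, because for $n\ge1$ we have $\sigma^ne\le\sigma^{n-1}e$ if $e_n=+$, and $\sigma^ne\ge\sigma^{n-1}e$ if $e_n=-$.

(i) A sequence starting with two different signs lies between $-\tm$ and $\tm$. This takes care of the elements of $Y$ beginning with ${+}{-}$.
The tails of ${+}\psi(e)$ are $\psi(\sigma^ne)$ and $(-e_n)\psi(\sigma^ne)$.
Hence, for $e_1=+$, this sequence is in $Y$ if and only if \eqref{51} holds.

If an element of $Y$ beginning with ${+}{+}$ were not of this form, it would begin with ${+}\psi(e_1\cdots e_n)\eps\eps$ for some $n\ge0$ and some sign $\eps$.
There would be a last index $i\in[0,n]$ with $e_i=-\eps$.
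Up to reflection, some tail would then begin with ${+}({+}{-})^{n-i}{+}{+}$, and so exceed ${+}({+}{-})^\infty>\tm$.

(ii) The odd case is clear.
In the even case $a(q')$ begins with $1,0,-1$, so the non-zero digits of the elements of $V_{q'}$ are $\pm1$, and they alternate in sign.
Those beginning with $1$ are thus of the form $\vartheta(e)$ with $e_1=+$.
The tail $\sigma^n\vartheta(e)$ equals $\vartheta(\sigma^ne)$ if $e_n=-$, and $-\vartheta(-\sigma^ne)$ if $e_n=+$.
Hence $\vartheta(e)\in V_{q'}$ is equivalent to \eqref{51}.
\end{proof}

Put $E:=\pi_{q'}(Y)$. By Lemmas \ref{l31} (i) and \ref{l51} (ii), if we disregard countable sets, then $\uu_{q'}$ contains a set similar to $E$, and it is covered by countably many such sets.

The sequences of $Y_k:=\psi^k(Y)$ begin with $+$, and Lemma \ref{l51} (i) gives
\begin{equation*}
Y_k=b_k(-Y_k)\cup b_kY_{k+1},
\end{equation*}
where the word $b_k:=\psi^k(+)$ has length $2^k$.
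Hence, with countably many exceptions, an element of $Y$ consists of $j_0\ge1$ blocks $\pm b_0$, followed by $j_1\ge1$ blocks $\pm b_1$, and so on.
Every \emph{code} $j=(j_0,j_1,\ldots)$ of positive integers occurs exactly once. Put
\begin{equation*}
L_k(j):=j_0+2j_1+\cdots+2^kj_k.
\end{equation*}
If two codes first differ at the index $k$, with $j_k<j_k'$, then the corresponding sequences first differ at position $L_k(j)+1$.

Let $F$ be similar to $E$, and let $x,x'\in F$ have these two codes.
By \eqref{31}, applied to $Y$ or to $\vartheta(Y)$, the distance $\abs{x-x'}$ is comparable to $q^{-L_k(j)}$.
So there are $\beta,\beta'>0$, depending only on $F$, such that
\begin{equation}\label{52}
2^{-\beta'L_k(j)}\le\abs{x-x'}\le2^{-\beta L_k(j)},
\end{equation}
the second inequality being valid when $L_k(j)$ is large enough.

The reason why no exact gauge exists is that condition \eqref{14} improves itself:

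\begin{lemma}\label{l52}
Assume that for some code $n=(n_k)$ and some $A,\beta_1>0$,
\begin{equation*}
\inf_kA^kn_0\cdots n_{k-1}\,\varphi\bigl(2^{-\beta_1L_k(n)}\bigr)>0.
\end{equation*}
Then for each $\beta_2>0$ there is a code $n'$ such that
\begin{equation*}
n_0'\cdots n_{k-1}'\,\varphi\bigl(2^{-\beta_2L_k(n')}\bigr)\to\infty.
\end{equation*}
\end{lemma}

\begin{proof}
Choose positive integers $a,b$ with $2^a>A$ and $2^b\beta_1\ge\beta_2$, and set $n_k':=2^an_{k+a+b}$.
Then $\beta_2L_k(n')\le\beta_1L_{k+a+b}(n)$, and $n_0'\cdots n_{k-1}'$ is a constant multiple of $2^{ak}n_0\cdots n_{k+a+b-1}$.
So the expression in question is at least a positive constant times $(2^a/A)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t15} (i)]
Assume \eqref{14}, and let $F$ be a set similar to $E$ and contained in $\uu_{q'}$ up to a countable set.
Take $n'$ from Lemma \ref{l52} with $\beta_2=\beta'$.
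Choosing the $j_k$ independently and uniformly in $\set{1,\ldots,n_k'}$, we get a probability measure $\mu$ on $F$.

Given a set $B$ of small diameter $r>0$, define $k$ by
\begin{equation*}
2^{-\beta'L_k(n')}\le r<2^{-\beta'L_{k-1}(n')}.
\end{equation*}
By \eqref{52}, all our random points lying in $B$ share $j_0,\ldots,j_{k-1}$.
Hence $\mu(B)\le1/(n_0'\cdots n_{k-1}')=o(\varphi(r))$, uniformly as $r\to0$.
Thus $\mu$ vanishes on all sets of finite $\hh^\varphi$ measure, and it is carried by $\uu_{q'}$.
Therefore $\hh^\varphi$ is not $\sigma$-finite on $\uu_{q'}$.

Conversely, assume that $\hh^\varphi(\uu_{q'})>0$; we have to prove \eqref{14}.
Some compact set $F$ similar to $E$ has positive measure.
By Frostman's lemma \cite[Lemma 3.1.1]{BP} it carries a probability measure $\mu$ with $\mu(B)\le C\varphi(\diam B)$ for all Borel sets $B$ of positive diameter.
This measure has no atoms, so we may regard it as a measure on the codes.

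Let $t_{-1}:=0$, and let $G_{-1}$ be the set of all codes.
For $k\ge0$ let $t_k$ be the least integer $t\ge t_{k-1}$ such that
\begin{equation*}
\mu\bigl(G_{k-1}\cap\set{L_k>2^t}\bigr)\le2^{-k-2},
\end{equation*}
and put $G_k:=G_{k-1}\cap\set{L_k\le2^{t_k}}$.
Then $\mu(G_k)\ge\frac12$. In particular $G_k\ne\varnothing$, whence $1+2+\cdots+2^k\le2^{t_k}$.

The indices $k\ge0$ therefore split into finite maximal groups on which $t_k$ is constant.
For $i$ in a group $\mathcal G$ with $l$ elements and common value $t$, we define
\begin{equation*}
n_i:=\lceil2^{t-i}/l\rceil.
\end{equation*}
Then $\sum_{i\in\mathcal G}2^in_i\le2^{t+1}$, and hence $L_k(n)\le2^{t_k+2}$ for all $k$.
Furthermore, the number of solutions of $\sum_{i\in\mathcal G}2^ij_i\le2^t$ in positive integers is at most the volume of the corresponding simplex, which is
\begin{equation}\label{53}
\frac1{l!}\prod_{i\in\mathcal G}2^{t-i}\le3^l\prod_{i\in\mathcal G}n_i.
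\end{equation}

Now let $k$ be large, and let $a$ be the first index of its group.
Since $t_a>t_{a-1}$, the minimality of $t_a$ shows that the set $G_{a-1}\cap\set{L_a>2^{t_a-1}}$ has measure greater than $2^{-a-2}$.
We divide it according to the values of $j_0,\ldots,j_{a-1}$.
By \eqref{53} there are at most $3^an_0\cdots n_{a-1}$ parts.
Since $2^{t_a-1}\ge L_k(n)/8$, each part has diameter at most $2^{-\beta L_k(n)/8}$ by \eqref{52}.
Using $a\le k$ we conclude that
\begin{equation*}
6^kn_0\cdots n_{k-1}\,\varphi\bigl(2^{-\beta L_k(n)/8}\bigr)\ge\frac1{4C}
\end{equation*}
for all large $k$. Lemma \ref{l52} with $\beta_2=1$ now yields \eqref{14}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t15} (ii)]
Write $x_k:=\log n_k\ge0$ and $\Sigma_k:=x_0+\cdots+x_{k-1}$. Then \eqref{14} means that, for some constant $C>0$,
\begin{equation}\label{54}
\Sigma_k+C\ge\gamma(\log L_k(n))^2\quad\text{for all }k.
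\end{equation}
For $x_k=k+\lfloor\sqrt k\rfloor$ we have
\begin{equation*}
\Sigma_k=\tfrac12k^2+\tfrac23k^{3/2}+O(k),\qquad \tfrac18(\log L_k(n))^2=\tfrac12k^2+\tfrac12k^{3/2}+O(k),
\end{equation*}
so that \eqref{54} holds whenever $\gamma\le1/8$.

Conversely, \eqref{54} implies that $\Sigma_k+C\ge\gamma(k+x_k)^2$.
Since $\Sigma_{k+1}=\Sigma_k+x_k$, the increments of $\sqrt{\Sigma_k+C}$ are at most $1/(2\sqrt\gamma)$.
Hence $\theta:=\limsup x_k/k$ is finite.
As $\limsup\Sigma_k/k^2\le\theta/2$, we get $\gamma(1+\theta)^2\le\theta/2$, and therefore $\gamma\le1/8$.
\end{proof}

\end{document}
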